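\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\Exp}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\Yes}{\textsc{Yes}}
\newcommand{\No}{\textsc{No}}

\title{A Simple Near-Optimal Property Tester for Pattern Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A property tester for pattern matching receives a pattern $P$ of length $m$, a text
$T$ of length $n$, and a threshold $k$. It should accept if $P$ occurs in $T$ and
reject if every alignment of $P$ with $T$ has more than $k$ mismatches. Jin and
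Kociumaka (2025) gave a non-adaptive tester running in
$\Oh((\sqrt{nm\log^9 n/k}+n/k)\log^2 n)$ time. Their analysis depends on a structural
theorem about the mismatches of all alignments, which they prove using string
synchronizing sets and heavy-light decompositions of tries.

We give a short proof of their result that needs no combinatorics of strings. Our
tester draws its sample from a random arithmetic progression. By Chebyshev's
inequality, the false candidates that pass the test are few enough to be listed, and a
single convolution computes all the fingerprints of the pattern. The running time
improves to $\Oh((\sqrt{nm/k}+n/k)\log^2 n)$ for all values of the parameters. The
tolerant and reporting versions follow as well.
\end{abstract}

\section{Introduction}

Exact pattern matching asks whether a pattern $P\in\Sigma^m$ occurs in a text
$T\in\Sigma^n$, where $n\ge m$. Linear time suffices~\cite{KMP77}, and it is necessary
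in the worst case. Faster algorithms become possible if we only have to reject patterns
that are far from all substrings of the text. For a \emph{candidate}
$i\in[0\dd n-m]$, define the set of mismatches
\[M_i=\{j\in[0\dd m): P[j]\ne T[i+j]\},\]
and let $\Occ_k(P,T)=\{i\in[0\dd n-m] : |M_i|\le k\}$.

\begin{problem}[Property Testing for Exact Pattern Matching]\label{pr:tester}\mbox{}\\
\textbf{Input:} Strings $P\in\Sigma^m$ and $T\in\Sigma^n$ and an integer $k$, where
$1\le k<m\le n$.\\
\textbf{Output:} \Yes{} if $\Occ_0(P,T)\neq\emptyset$ and \No{} if
$\Occ_k(P,T)=\emptyset$. In the remaining case, both answers are allowed.
\end{problem}

A folklore sampling argument solves Problem~\ref{pr:tester} with
$\Ot(\sqrt{nm/k}+n/k)$ queries, but it spends time on every candidate. Chan, Golan,
Kociumaka, Kopelowitz, and Porat~\cite{CGKKP20} obtained the first sublinear running
time, $\Ot(\sqrt[3]{n^2m/k}+n/k)$. Jin and Kociumaka then closed the gap between
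queries and time.

\begin{theorem}[{\cite[Theorem 1.5]{JK25}}]\label{thm:previous}
There is a non-adaptive algorithm that solves Problem~\ref{pr:tester} with high
probability in
$\Oh\Big(\Big(\sqrt{\tfrac{nm\log^9 n}{k}}+\tfrac nk\Big)\log^2 n\Big)$ time.
\end{theorem}

They also showed that this bound is optimal up to logarithmic factors when
$n=m+\Omega(m)$. Their proof of Theorem~\ref{thm:previous}, the only one we know of,
rests on a structural result~\cite[Theorem 4.1]{JK25}: some $\Ot(kn/m)$ positions of
$P$ and $T$ cover at least $\min(k,|M_i|)$ mismatches of every candidate~$i$. That
result combines string synchronizing sets, periodic runs, heavy-light decompositions,
isolation modulo random primes, and subsampling at logarithmically many scales. This
raises a natural question:
\begin{quote}\itshape
Does a near-optimal tester need any information about how the sets $M_i$ are related?
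\end{quote}
We show that it does not. A second-moment estimate for one candidate at a time proves
Theorem~\ref{thm:previous}, and it also removes the factor $\log^9 n$.

\begin{theorem}\label{thm:main}
There is a non-adaptive algorithm that solves Problem~\ref{pr:tester} with high
probability in $\Oh\Big(\Big(\sqrt{\tfrac{nm}{k}}+\tfrac nk\Big)\log^2 n\Big)$
worst-case time. If $P$ occurs in $T$, it always answers \Yes.
\end{theorem}

\paragraph*{Extensions beyond Property Testing}
Both~\cite{CGKKP20} and~\cite{JK25} also study the following generalization.

\begin{problem}[Tolerant Testing and Reporting]\label{pr:tolerant}\mbox{}\\
\textbf{Input:} Strings $P\in\Sigma^m$ and $T\in\Sigma^n$ and integers $k',k$, where
$0\le k'<k<m\le n$.\\
\textbf{Output (decision):} \Yes{} if $\Occ_{k'}(P,T)\ne\emptyset$ and \No{} if
$\Occ_k(P,T)=\emptyset$.\\
\textbf{Output (reporting):} A subset of $\Occ_k(P,T)$ that contains $\Occ_{k'}(P,T)$.
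\end{problem}

Our method recovers~\cite[Theorem 1.12]{JK25}, again without the factor $\log^9 n$,
and thus all the non-adaptive upper bounds of that paper.

\begin{theorem}\label{thm:tolerant}
There are non-adaptive algorithms that, with high probability, solve the decision
version of Problem~\ref{pr:tolerant} in time
\[\Oh\Big(\min\Big(\sqrt{\tfrac{nm}{k}}+\tfrac nk,\ \tfrac{n\sqrt{n-m+1}}{k}\Big)
\log^2 n\Big)\cdot n^{\Oh(k'/k)}\]
and the reporting version in $\Oh(|\Occ_k(P,T)|\log n)\cdot n^{\Oh(k'/k)}$ additional
time.
\end{theorem}

\paragraph*{Open Questions}
We do not revisit the lower bounds of~\cite{JK25} or its adaptive tester for
$n=m+o(m)$. The adaptive tester uses the structural result for a second purpose, and
we leave open whether that use can be avoided too.

\paragraph*{Paper Organization}
Section~\ref{sec:overview} explains the idea and its sources, and
Section~\ref{sec:prelim} lists the standard tools we use. Section~\ref{sec:algo}
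contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:extensions} is
needed only for Theorem~\ref{thm:tolerant}.

\section{Technical Overview}\label{sec:overview}

\paragraph*{Previous Testers}
Suppose for the moment that $n=\Oh(m)$. The tester of~\cite{CGKKP20} picks a random
prime $p$ of order $\lambda k\log n$, for a parameter $\lambda$, and splits each
candidate modulo $p$ into a baby step and a giant step. It computes a fingerprint of a
sample of $P$ for each baby step and a sliding fingerprint of a sample of $T$ for each
giant step. A candidate survives if its two fingerprints agree. This takes
$\Ot(n\sqrt{\lambda/k})$ time. However, the mismatches of a candidate may collide
modulo~$p$, so the analysis allows about $n/\lambda$ false candidates to survive.
Listing the survivors of several executions and intersecting the lists leads to the
total time $\Ot(n/\sqrt[3]{k})$. Jin and Kociumaka keep this sampling scheme. Their
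structural result shows that, for $\lambda=\log^{\Oh(1)}n$, most primes are good for
all candidates at once.

\paragraph*{Our Tester}
We return to intersecting lists and change the sample instead. We fix a prime
$p\in[m\dd 2m]$, so mismatches never collide, and permute the residues modulo $p$ by a
random affine map. In the permuted order, both the baby steps and the $\Ot(m/k)$ sample
points come from the interval $[0\dd z)$. In the original order, this interval is a
random arithmetic progression modulo $p$. For arbitrary $n\ge m$, there are three
costs.
\begin{itemize}
\item All the shifted samples of $P$ lie in one progression of length less than $2z$,
so one convolution gives their $z$ fingerprints in $\Ot(z)$ time.
\item There are $\Oh(m/z)$ giant steps, and each of them reads $\Ot(n/k)$ characters
of $T$. This takes $\Ot(nm/(kz))$ time.
\item The progression is expected to contain $\Omega(kz/m)$ mismatches of a false
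candidate. By Chebyshev's inequality, it contains less than half of the expected number
with probability $\Oh(m/(kz))$. Hence only $\Oh(nm/(kz))$ false candidates survive in
expectation.
\end{itemize}
Listing the false survivors thus costs no more than reading the text sample, and
$z\approx\min(p,\sqrt{nm/k})$ gives the desired running time.

\paragraph*{Sources of the Ingredients}
The outline of the algorithm (two kinds of steps, sliding fingerprints, range lookups,
and intersection of lists) is due to~\cite{CGKKP20}, and we follow its presentation
in~\cite[Section 5]{JK25}. Baby and giant steps were used earlier to find shifts of
random strings~\cite{AHIK13}. The analysis of a random progression by Chebyshev's
inequality is the two-point sampling of Chor and Goldreich~\cite{CG89}. Reading a short
window of an affinely permuted input is familiar from sparse Fourier transforms; see,
e.g.,~\cite{HIKP12}. Convolutions in pattern matching go back to Fischer and
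Paterson~\cite{FP74}, and Kalai~\cite{Kal02} combined them with random weights. Our
contribution is to apply this sampling on the pattern side, which makes the lists short
enough to intersect directly.

\section{Preliminaries}\label{sec:prelim}

We write $[a\dd b]$ and $[a\dd b)$ for closed and half-open integer intervals, and
strings are indexed from~$0$. The notation $\Ot(\cdot)$ hides factors polylogarithmic
in $n$. As in~\cite{JK25}, characters are non-negative integers bounded by
$n^{\Oh(1)}$, and the model is a randomized word RAM with $\Theta(\log n)$-bit words.
An algorithm is \emph{non-adaptive} if the positions it reads depend only on the
numerical parameters and its random choices. \emph{With high probability} means with
probability $1-\Oh(n^{-c})$, where $c$ is any constant fixed in advance. We put
\[\Delta=n-m+1\qquad\text{and}\qquad\tau=\sqrt{nm/k}+n/k.\]
Since $1\le k<m\le n$, we have $\sqrt n\le\tau\le 2n/\sqrt k$.

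We use three textbook tools.
\begin{description}
\item[Convolution.] Two sequences of $N=\Oh(n)$ non-negative $\Oh(\log n)$-bit integers
can be convolved exactly in $\Oh(N\log n)$ time using the fast Fourier transform; see,
e.g.,~\cite[Section 4.3.3]{Knu97}.
\item[Radix sort.] Any $N$ keys of $\Oh(\log n)$ bits can be sorted in
$\Oh(N+\sqrt n)$ time.
\item[Finding a prime.] An $\Omega(1/\log m)$ fraction of $[m\dd 2m]$ consists of
primes. Trial division of $\Oh(\log^2 n)$ random elements therefore finds one with high
probability, in $\Oh(\sqrt n\log^2 n)$ time.
\end{description}

\section{Non-Adaptive Algorithm}\label{sec:algo}

In this section, we prove Theorem~\ref{thm:main}. We assume $k\ge 6400$, since
otherwise we can read the entire input and run exact pattern matching~\cite{KMP77} in
$\Oh(n)=\Oh(n/k)$ time. Fix a prime $p\in[m\dd 2m]$ and set
\[z=\min(p,\lceil\tau\rceil),\qquad z'=\lceil p/z\rceil,\qquad
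s=\big\lceil\tfrac{2p}{k}\ln n\big\rceil\le\tfrac{3p}{k}\ln n.\]
These parameters satisfy
\begin{equation}\label{eq:param}
\frac{np}{kz}\le 2\tau.
\end{equation}
Indeed, the left-hand side equals $n/k$ if $z=p$, and otherwise it is at most
$2nm/(k\tau)\le2\tau$.

Algorithm~1 defines a random set $A$ of candidates. We first bound the probability
that a false candidate belongs to $A$, and then we show how to compute $A$ quickly.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 1:} One execution of the tester.
\begin{enumerate}
\item Draw $a\in[1\dd p)$, $b\in[0\dd p)$, points $x_1,\dots,x_s\in[0\dd z)$, and
weights $r_1,\dots,r_s\in[1\dd n]$, all uniformly and independently.
\item For an integer $x$, let $w(x)$ be the sum of the weights $r_\ell$ with
$x_\ell\equiv x\pmod p$.
\item For $u\in[0\dd z)$, $v\in[0\dd z')$, and $i\in[0\dd\Delta)$, define the integers
\[X_u=\sum_{j=0}^{m-1}w(aj+b+u)\,P[j],\qquad
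Y_v(i)=\sum_{t=i}^{i+m-1}w(at+b-zv)\,T[t].\]
\item For $i\in[0\dd\Delta)$, let $u_i\in[0\dd z)$ and $v_i\in[0\dd z')$ be given by
$ai\bmod p=u_i+zv_i$.
\item The result is $A=\{i\in[0\dd\Delta): X_{u_i}=Y_{v_i}(i)\}$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:prob}
The set $A$ always contains $\Occ_0(P,T)$. Every candidate $i\notin\Occ_k(P,T)$
satisfies $\Pr[i\in A]\le 10\tau/n$.
\end{lemma}

\begin{proof}
Fix a candidate $i$ and let $h(j)=(aj+b+u_i)\bmod p$. This map is injective on
$[0\dd m)$ because $m\le p$. Since $a(i+j)+b-zv_i\equiv h(j)\pmod p$, we have
\begin{equation}\label{eq:diff}
Y_{v_i}(i)-X_{u_i}=\sum_{j\in M_i}w(h(j))\,\big(T[i+j]-P[j]\big).
\end{equation}
The sum vanishes if $M_i=\emptyset$, which proves the first claim. In general,
\eqref{eq:diff} is a linear form in $r_1,\dots,r_s$, and the coefficient of $r_\ell$ is
non-zero exactly when $x_\ell\in h(M_i)$.

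Now suppose that $|M_i|>k$. We reveal the random choices in three stages.

\emph{The affine map.} The value $u_i$ depends on $a$ but not on $b$, so the pair
$(a,(b+u_i)\bmod p)$ is uniform in $[1\dd p)\times[0\dd p)$. Hence, for distinct
$j,j'\in[0\dd m)$, the pair $(h(j),h(j'))$ is a uniformly random pair of distinct
residues. The events $h(j)<z$ therefore have probability $z/p$ each, and any two of
them hold together with probability $\frac{z(z-1)}{p(p-1)}\le(z/p)^2$. It follows that
\[N=|h(M_i)\cap[0\dd z)|\]
has mean $\mu=|M_i|z/p\ge kz/p$ and variance at most $\mu$. By Chebyshev's inequality
and~\eqref{eq:param},
\[\Pr[N<\mu/2]\le\frac4\mu\le\frac{4p}{kz}\le\frac{8\tau}{n}.\]

\emph{The points.} If $N\ge\mu/2$, then each $x_\ell$ lies in $h(M_i)$ with probability
$N/z\ge k/(2p)$. All $s$ points miss this set with probability at most
$e^{-sk/(2p)}\le 1/n$.

\emph{The weights.} If some $x_\ell$ lies in $h(M_i)$, fix all the weights other than
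$r_\ell$. At most one of the $n$ values of $r_\ell$ makes~\eqref{eq:diff} vanish.

Altogether, $\Pr[i\in A]\le(8\tau+2)/n\le10\tau/n$.
\end{proof}

\begin{lemma}\label{lem:time}
A non-adaptive algorithm can compute $|A|$ in $\Oh(\tau\log n)$ worst-case time. It can
then list $A$ in $\Oh(|A|)$ time without further queries.
\end{lemma}

\begin{proof}
Let $\bar a$ be the inverse of $a$ modulo $p$. We compute $\bar a$ and tabulate $w$ on
$[0\dd z)$ in $\Oh(z+s)$ time. On all other residues, $w$ is zero.

\emph{The pattern.} For an integer $y$, let $j=\bar a(y-b)\bmod p$, and put $Q[y]=P[j]$
if $j<m$ and $Q[y]=0$ otherwise. Then
\[X_u=\sum_{x=0}^{z-1}w(x)\,Q[x-u].\]
We read $Q[y]$ for $-z<y<z$ and obtain all the values $X_u$ from one convolution, in
$\Oh(z\log n)=\Oh(\tau\log n)$ time.

\emph{The text.} For $v\in[0\dd z')$, only the positions in
$R_v=\{t\in[0\dd n): w(at+b-zv)\ne0\}$ contribute to $Y_v$. These are the positions
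congruent modulo $p$ to one of the $s$ numbers $\bar a(x_\ell-b+zv)$, so
$|R_v|=\Oh(sn/p)$. By~\eqref{eq:param}, the total size of the sets $R_v$ is
\[\Oh(z'sn/p)=\Oh(sn/z)=\Oh(\tau\log n).\]
We generate these sets, order them with one radix sort, and read $T$ at their
positions. The values $Y_v(i)$ and $Y_v(i+1)$ can differ only if $i$ or $i+m$ lies in
$R_v$, and such an update takes constant time. A scan of $R_v$ thus partitions
$[0\dd\Delta)$ into $\Oh(sn/p)$ intervals and finds the constant value of $Y_v$ on each
of them. We also start a new interval at every $i\equiv\bar azv\pmod p$, which adds
$\Oh(n/p)$ intervals. Over all $v$, there are $\Oh(\tau\log n)$ intervals.

\emph{Matching the fingerprints.} Let $e_u=\bar au\bmod p$, and let $L$ be the
lexicographically sorted list of the pairs $(X_u,e_u)$ for $u\in[0\dd z)$. Consider an
interval constructed for $v$, and let $y$ be the value of $Y_v$ on it. Thanks to the
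extra cuts, the interval has the form $[o+\alpha\dd o+\beta]$ with
$o\equiv\bar azv\pmod p$ and $0\le\alpha\le\beta<p$. Its elements $i\in A$ with $v_i=v$
are exactly the numbers $o+e_u$ for which $u\in[0\dd z)$ satisfies
\[X_u=y,\qquad \alpha\le e_u\le\beta,\qquad\text{and}\qquad u+zv<p.\]
The first two conditions select the contiguous range of $L$ from $(y,\alpha)$ to
$(y,\beta)$. The third condition holds automatically unless $v=z'-1$. For that value of
$v$, we use a second copy of $L$ restricted to $u<p-zv$.

Radix sorting the list entries together with all the endpoints $(y,\alpha)$ and
$(y,\beta)$ locates all the ranges in $\Oh(\tau\log n)$ time. Each $i\in A$ is
represented exactly once, namely for $v=v_i$. Hence $|A|$ is the total length of the
ranges, and a traversal of the non-empty ranges lists $A$.

The positions read in $P$ and $T$ depend only on the parameters and on
$a,b,x_1,\dots,x_s$, so the algorithm is non-adaptive.
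\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We search for the prime $p$ as in Section~\ref{sec:prelim} and answer \Yes{} in the
unlikely event that the search fails. We then run $\lceil(c+1)\log_2n\rceil$
independent executions of Algorithm~1. Call an execution \emph{short} if
$|A|\le40\tau$. We list the sets $A$ of the short executions. We answer \No{} if there
is at least one such set and their intersection is empty, and \Yes{} otherwise.

By Lemma~\ref{lem:time}, this algorithm is non-adaptive and takes
$\Oh(\tau\log^2n)$ time, including the time to sort and intersect the lists. An exact
occurrence belongs to every set $A$, so the answer is \Yes{} whenever $P$ occurs
in~$T$.

Suppose that $\Occ_k(P,T)=\emptyset$. Lemma~\ref{lem:prob} gives
$\Exp[|A|]\le10\tau$, so an execution is short with probability at least $3/4$ by
Markov's inequality. The same lemma gives
$\Pr[i\in A]\le10\tau/n\le20/\sqrt k\le1/4$ for each candidate $i$. Thus, with
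probability at least $1/2$, an execution is short and omits $i$. The probability that
this happens in none of the executions is at most $n^{-c-1}$. By a union bound, with
probability at least $1-n^{-c}$, every candidate is omitted by some short execution,
and the answer is \No.
\end{proof}

\section{Extensions of the Non-Adaptive Algorithm}\label{sec:extensions}

In this section, we prove Theorem~\ref{thm:tolerant}. Let $\rho=n^{-6k'/k}$. If
$k<(160/\rho)^2$, we compute $\Occ_k(P,T)$ exactly with the
$\Oh(n\log n+nk)$-time algorithm of~\cite{GG86}. In this case, that running time is
$\Oh(\rho^{-4}\frac nk\log n)$, which is within the claimed bounds. We therefore assume
$k\ge(160/\rho)^2$. This implies $k\ge6400$ and, since $k<n$, also $k'<k/12$.

Put $\tau^*=\tau$ if $\Delta\ge k$ and $\tau^*=n\sqrt\Delta/k$ otherwise. In the latter
case $n<2m$, so in both cases
\[\sqrt\Delta\le\tau^*\le2\min\big(\tau,\ n\sqrt\Delta/k,\ n/\sqrt k\big).\]
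If $\Delta\ge k$, we begin by finding a prime $p\in[m\dd 2m]$ as before.

\begin{lemma}\label{lem:tolerant}
There is a random set $A\subseteq[0\dd\Delta)$ such that $\Pr[i\in A]\ge\rho$ for
$i\in\Occ_{k'}(P,T)$ and $\Pr[i\in A]\le10\tau^*/n$ for $i\notin\Occ_k(P,T)$. A
non-adaptive algorithm can compute $|A|$ in $\Oh(\tau^*\log n)$ time and then list $A$
in $\Oh(|A|)$ time.
\end{lemma}

\begin{proof}
If $\Delta\ge k$, we use Algorithm~1, and only the lower bound on the probability is
new. Let $i\in\Occ_{k'}(P,T)$, and define $h$ and $N$ as in the proof of
Lemma~\ref{lem:prob}, so that $\Exp[N]\le k'z/p$. By~\eqref{eq:diff}, we have $i\in A$
whenever all the points $x_\ell$ miss $h(M_i)$. Jensen's inequality yields
\[\Pr[i\in A]\ge\Exp\big[(1-N/z)^s\big]\ge(1-k'/p)^s\ge e^{-2k's/p}\ge\rho.\]

If $\Delta<k$, then a simplified form of the tester of~\cite{CGKKP20} suffices, as
noted in~\cite{JK25}. Here are the details. Redefine
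$z=\lceil\sqrt\Delta\rceil\le k/2$ and $s=\lceil\frac{2m}{k}\ln n\rceil$. Draw
$x_1,\dots,x_s\in[0\dd m)$ and $r_1,\dots,r_s\in[1\dd n]$ uniformly and independently.
A candidate $i=u+zv$ with $u\in[0\dd z)$ belongs to $A$ if the two sums
\[X_u=\sum_{\ell:\,x_\ell\ge z}r_\ell\,P[x_\ell-u]\qquad\text{and}\qquad
Y_v=\sum_{\ell:\,x_\ell\ge z}r_\ell\,T[x_\ell+zv]\]
are equal. There are at most $2z$ such sums, and we evaluate them directly. We sort the
pairs $(X_u,u)$ and, for each $v$, find the range from $(Y_v,0)$ to $(Y_v,\Delta-1-zv)$
by binary search. These ranges represent $A$, and the time is
$\Oh(zs)=\Oh(\tau^*\log n)$.

The coefficient of $r_\ell$ in $Y_v-X_u$ is non-zero exactly when
$x_\ell\in(M_i+u)\cap[z\dd m)$, and this set has between $|M_i|-z$ and $|M_i|$
elements. Hence $\Pr[i\in A]\ge(1-k'/m)^s\ge\rho$ if $|M_i|\le k'$, whereas
$\Pr[i\in A]\le(1-\frac{k}{2m})^s+\frac1n\le\frac2n$ if $|M_i|>k$.
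\end{proof}

It remains to replace the intersection by a vote. The idea of discarding the largest
sets before the vote comes from~\cite[Section 5]{JK25}.

\begin{proof}[Proof of Theorem~\ref{thm:tolerant}]
Draw $K=\lceil C\rho^{-1}\ln n\rceil$ independent sets using
Lemma~\ref{lem:tolerant}, where $C$ is a sufficiently large constant, and let
$q=\lfloor\rho K/4\rfloor$. A candidate outside $\Occ_k(P,T)$ belongs to a given set
with probability at most $10\tau^*/n\le20/\sqrt k\le\rho/8$. By Markov's inequality, a
given set contains more than $80\tau^*/\rho$ such candidates with probability at most
$\rho/8$. Chernoff bounds and a union bound show that the following all hold with high
probability:
\begin{enumerate}
\item[(i)] every candidate in $\Occ_{k'}(P,T)$ belongs to more than $2q$ sets;
\item[(ii)] every candidate outside $\Occ_k(P,T)$ belongs to at most $q$ sets;
\item[(iii)] at most $q$ sets have more than $|\Occ_k(P,T)|+80\tau^*/\rho$ elements.
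\end{enumerate}

For the reporting version, we discard the $q$ largest sets, list the others, and report
the candidates that appear more than $q$ times. The output is correct by (i) and (ii).
We count the appearances by radix sort in base $\lceil\sqrt\Delta\rceil$. By (iii), the
total time is
\[\Oh\big(K\cdot(\tau^*\log n+\tau^*/\rho+|\Occ_k(P,T)|)\big)
\le\Oh\big(\tau^*\log^2n+|\Occ_k(P,T)|\log n\big)\cdot\rho^{-2}.\]

For the decision version, we discard the same sets and check whether some remaining set
has more than $80\tau^*/\rho$ elements. If so, then $\Occ_k(P,T)\ne\emptyset$ by (iii),
and we answer \Yes. Otherwise, we carry out the vote and answer \Yes{} exactly when it
reports a candidate. This takes $\Oh(\tau^*\log^2n)\cdot\rho^{-2}$ time.
\end{proof}

\begin{thebibliography}{CGKKP20}

\bibitem[AHIK13]{AHIK13}
A.~Andoni, H.~Hassanieh, P.~Indyk, and D.~Katabi.
Shift finding in sub-linear time. In \emph{SODA}, 2013.

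\bibitem[CG89]{CG89}
B.~Chor and O.~Goldreich.
On the power of two-point based sampling.
\emph{Journal of Complexity}, 5(1), 1989.

\bibitem[CGKKP20]{CGKKP20}
T.~M.~Chan, S.~Golan, T.~Kociumaka, T.~Kopelowitz, and E.~Porat.
Approximating text-to-pattern Hamming distances.
In \emph{STOC}, 2020. arXiv:2001.00211.

\bibitem[FP74]{FP74}
M.~J.~Fischer and M.~S.~Paterson.
String-matching and other products.
In \emph{Complexity of Computation}, SIAM--AMS Proceedings 7, 1974.

\bibitem[GG86]{GG86}
Z.~Galil and R.~Giancarlo.
Improved string matching with $k$ mismatches.
\emph{SIGACT News}, 17(4), 1986.

\bibitem[HIKP12]{HIKP12}
H.~Hassanieh, P.~Indyk, D.~Katabi, and E.~Price.
Simple and practical algorithm for sparse Fourier transform. In \emph{SODA}, 2012.

\bibitem[JK25]{JK25}
C.~Jin and T.~Kociumaka.
Near-optimal property testers for pattern matching. arXiv:2510.17645, 2025.

\bibitem[Kal02]{Kal02}
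A.~Kalai.
Efficient pattern-matching with don't cares. In \emph{SODA}, 2002.

\bibitem[KMP77]{KMP77}
D.~E.~Knuth, J.~H.~Morris, and V.~R.~Pratt.
Fast pattern matching in strings.
\emph{SIAM Journal on Computing}, 6(2), 1977.

\bibitem[Knu97]{Knu97}
D.~E.~Knuth.
\emph{The Art of Computer Programming, Volume 2: Seminumerical Algorithms}.
Addison-Wesley, third edition, 1997.

\end{thebibliography}
\end{document}
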